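\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A phase transition for the persistence of centers\\ in growing random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random trees in which each new vertex joins an existing vertex $v$ with probability proportional to $f(\deg v)$. The centroid of such a tree is known to settle at one vertex. For the continuous time SI epidemic on a regular tree, Pattathil, Karamchandani and Shah left open whether the same is true of the Jordan center, the vertex minimizing the largest distance to the others. We show that it is not. In this model, and under uniform, affine and sublinear attachment, almost surely every vertex is the unique Jordan center infinitely often. This is one end of a phase transition. For $z>1$, the minimizer of $\sum_w z^{\dist(v,w)}$ interpolates between the centroid and the Jordan center. We find an explicit $z_c$, equal to $e$ for uniform attachment, such that this minimizer is persistent if and only if $z<z_c$. At $z_c$ it converges in probability, although it visits every vertex infinitely often. We also prove that the Jordan center is tight, that its largest distance from the root up to step $n$ is asymptotic to $\log\log n/(2\log z_c)$, and that it occupies $(\log n)^{\alpha+o(1)}$ distinct vertices up to step $n$, for an explicit $\alpha$.
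\end{abstract}

\section{Introduction}

\subsection{Motivation}
A basic problem about a network that has grown over time is to locate its origin from a single snapshot. The origin may be the first case of an epidemic, the author of a rumor, or the oldest node of a social network. Most estimators return a vertex that is central in some sense. For trees there are two classical choices, both due to Jordan \cite{Jo}. The \emph{centroid} minimizes the sum of the distances to all vertices, and underlies the methods of \cite{SZ,BDL}. The \emph{Jordan center} minimizes the largest distance, and underlies the method of \cite{ZY}.

One would like such an estimate to stop changing once the network is large. This property is called persistence. The centroid has it for a wide class of growth rules \cite{JL2,BB}. For the Jordan center, Pattathil, Karamchandani and Shah \cite{PKS} proved persistence in two discrete time infection models on a regular tree. They left open the standard continuous time susceptible--infected (SI) model. We answer this question, for that model and for general attachment trees, and we locate the point between the two notions of center at which persistence is lost.

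\subsection{Model definition}
Let $f:\{1,2,\dots\}\to[0,\infty)$ be an attachment function. The trees $\{\cT(n):n\ge2\}$ are built as follows.
\begin{enumerate}[(i)]
\item $\cT(2)$ is an edge joining the root $v_1$ to $v_2$.
\item Given $\cT(n-1)$, a new vertex $v_n$ is joined to one vertex $v\in\cT(n-1)$, chosen with probability proportional to $f(\deg v)$.
\end{enumerate}
The main examples are the following.
\begin{enumerate}[(a)]
\item {\bf Uniform attachment:} $f\equiv1$.
\item {\bf Affine preferential attachment:} $f(k)=k+\beta$ with $\beta>-1$.
\item {\bf Sublinear attachment:} $f(k)=k^a$ with $0<a<1$.
\item {\bf SI epidemic on the $\Delta$-regular tree:} $f(k)=(\Delta-k)_+$ with $\Delta\ge3$. If an infection starts at $v_1$ and crosses each edge after an independent exponential time, then $\cT(n)$ is the tree spanned by the first $n$ infected vertices.
\end{enumerate}

\subsection{Centers and persistence}
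For a vertex $v$ of a finite tree, put
\[
\Phi_z(v)=\sum_w z^{\dist(v,w)}\quad(1<z<\infty),\qquad \Phi_\infty(v)=\max_w\dist(v,w).
\]
A \emph{$z$-center} is a minimizer of $\Phi_z$. The $\infty$-centers are the Jordan centers. On a fixed tree, every $z$-center is a centroid when $z$ is close to $1$, and a Jordan center when $z$ is large. (In \cite{BB,CDL} the term ``Jordan centrality'' refers to the centroid. We follow the terminology of \cite{ZY,PKS}.)

\begin{defn}[Persistence]
The $z$-center is \emph{persistent} if almost surely some vertex is a $z$-center of $\cT(n)$ for all large $n$.
\end{defn}

\subsection{Informal description of our aims and results}
We have two aims.
\begin{enumerate}[(a)]
\item {\bf The threshold for persistence.} We show that the $z$-center is persistent exactly when $z$ is below an explicit constant $z_c\in(1,\infty)$. From $z_c$ on it returns to every vertex infinitely often, so no rule for breaking ties can restore persistence.
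\item {\bf The motion of the Jordan center.} We show that at any given large time the Jordan center is one of the first few vertices with high probability. At rare times it travels far from the root. We determine how far it goes, with the sharp constant, and how many vertices it visits, with the sharp exponent.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prelim} introduces the assumptions and the associated branching process. Section \ref{sec:results} states the results, and Section \ref{sec:disc} compares them with earlier work. Sections \ref{sec:bp}--\ref{sec:jordan} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mathematical notation}
The letters $c,C$ denote positive finite constants that may change from line to line. They may depend on $f$ and on parameters that have been fixed. We write $X_t=o_P(a_t)$ if $X_t/a_t\to0$ in probability, and $\|\cdot\|_p$ for the $L^p$ norm.

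\subsection{Assumptions on attachment functions}
The following is in force throughout.

\begin{ass}\label{ass}
\begin{enumerate}[(i)]
\item For some $\Delta\in\{3,4,\dots\}\cup\{\infty\}$ we have $f_*:=\inf_{i<\Delta}f(i)>0$, and $f(i)=0$ for $i\ge\Delta$.
\item The function
\[
\rho(s)=\sum_{k\ge1}\prod_{i=1}^k\frac{f(i)}{s+f(i)}
\]
satisfies $1<\rho(s_0)<\infty$ for some $s_0>0$.
\end{enumerate}
\end{ass}

In examples (a), (b) and (d), $\rho(s)$ equals $1/s$, $(1+\beta)/(s-1)$ for $s>1$, and $(\Delta-1)/(s+1)$, respectively. In example (c), $\rho$ is finite on $(0,\infty)$ and unbounded near $0$. So all four satisfy the assumption.

Put $\psi=\log\rho$. Since $\rho$ is a Laplace transform (see below), $\psi$ is smooth and strictly convex on $(s_0,\infty)$, and decreases there to $-\infty$. Its zero $\lambda>s_0$ is the Malthusian parameter. The function $-\psi(s)/s$ vanishes at $\lambda$ and is positive on $(\lambda,\infty)$. It tends to $0$ at infinity, because $\rho(s)\ge f(1)/(s+f(1))$. Its derivative has the sign of the strictly decreasing function $g(s)=\psi(s)-s\psi'(s)$. Hence it has a unique maximizer $\theta>\lambda$, and
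\begin{equation}\label{eq:g}
g>0\ \text{ on }[\lambda,\theta),\qquad g(\theta)=0 .
\end{equation}
The constants in our results are
\begin{equation}\label{eq:const}
z_c=\frac1{\rho(\theta)},\qquad \alpha=\inf\{a>0:\ \rho(a\theta)\le z_c^{\,a}\}.
\end{equation}
Note that $z_c>1$ and $0<\alpha\le\lambda/\theta<1$. We also write
\[
R=\log z_c,\qquad \gamma=R/\theta=-\psi'(\theta).
\]
For $1\le z\le z_c$, let $\lambda_z\in[\lambda,\theta]$ be the solution of $z\rho(\lambda_z)=1$.

\subsection{Branching processes}\label{sec:embed}
Let $E_i$, $1\le i<\Delta$, be independent exponential variables with rates $f(i)$, and put $\sigma_i=E_1+\dots+E_i$. The intensity measure $\mu$ of the points $(\sigma_i)$ is absolutely continuous, and its Laplace transform is $\rho$. Consider the branching process started by one individual at time $0$, in which each individual has children at ages given by an independent copy of $(\sigma_i)$. Individuals are indexed by words, as usual. Let $|u|$ be the generation of $u$ and $B(u)$ its birth time. Then
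\begin{equation}\label{eq:mean}
\E\sum_{|u|=k}e^{-sB(u)}=\rho(s)^k .
\end{equation}
Taking $s>\lambda$ shows that finitely many individuals are born in any bounded time interval. Define
\[
H(t)=\max\{|u|:B(u)\le t\},\qquad Z_z(t)=\sum_{u}z^{|u|}\ind\{B(u)\le t\},
\]
with $H(t)=-\infty$ for $t<0$.

The descendants of $u$, including $u$, form a set $\bT_u$. With time and generations counted from $u$, they form a copy of the whole process, which we call the \emph{$u$-process}. A subscript $u$, as in $H_u$, denotes a quantity computed from this copy. Let $\cF_j$ be generated by the birth times in generations at most $j$. Given $\cF_j$, the $u$-processes with $|u|=j$ are i.i.d.

Now run two independent such processes from ancestors $v_1$ and $v_2$, both of generation $0$. Join the ancestors by an edge and regard each as the parent of the other. Let $\tau_n$ be the time at which the total population reaches $n$. By the memoryless property, the trees at the times $\tau_n$ have the joint law of $\{\cT(n):n\ge2\}$ \cite{AK,RTV,BB}, and we identify the two. Sections \ref{sec:res-bp} and \ref{sec:bp} concern one ancestor. Sections \ref{sec:phase} and \ref{sec:jordan} concern two.

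\begin{lemma}\label{lem:moment}
There is $p_1\in(1,2]$ such that $Y=\sum_ie^{-\lambda\sigma_i}$ lies in $L^{p_1}$.
\end{lemma}
\begin{proof}
Since $\lambda>s_0$, we can choose $p_1\in(1,2]$ with $(1+p_1\lambda x)^{1/p_1}\ge1+s_0x$ at $x=1/f_*$. By concavity this inequality holds on $[0,1/f_*]$. Therefore
\[
\|e^{-\lambda\sigma_k}\|_{p_1}=\prod_{i\le k}\Big(1+\frac{p_1\lambda}{f(i)}\Big)^{-1/p_1}\le\prod_{i\le k}\frac{f(i)}{s_0+f(i)} .
\]
Minkowski's inequality gives $\|Y\|_{p_1}\le\rho(s_0)$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Persistence and the motion of the center}

\begin{theorem}[Phase transition]\label{thm:phase}
Let $f$ satisfy Assumption \ref{ass}.
\begin{enumerate}[(a)]
\item If $1<z<z_c$, then almost surely one vertex is the unique $z$-center of $\cT(n)$ for all large $n$.
\item If $z_c\le z\le\infty$, then almost surely every vertex is the unique $z$-center of $\cT(n)$ for infinitely many $n$. In particular, the Jordan center is not persistent.
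\item There is a random vertex $v^*$ such that $\pr(v^*\text{ is the unique $z_c$-center of }\cT(n))\to1$.
\end{enumerate}
\end{theorem}

In spite of (b), the Jordan center remains a good estimator of the root at each given time.

\begin{theorem}[Tightness]\label{thm:tight}
For every $\eps>0$ there is $N<\infty$ such that, for all $n$, with probability at least $1-\eps$ every Jordan center of $\cT(n)$ belongs to $\{v_1,\dots,v_N\}$.
\end{theorem}

The next result measures the failure of persistence. Let $\cC_n$ be the set of vertices that are a Jordan center of at least one of $\cT(2),\dots,\cT(n)$.

\begin{theorem}[Range of the Jordan center]\label{thm:range}
With $z_c$ and $\alpha$ as in \eqref{eq:const}, almost surely
\[
\lim_{n\to\infty}\frac{\max_{v\in\cC_n}\dist(v_1,v)}{\log\log n}=\frac1{2\log z_c},
\qquad
\lim_{n\to\infty}\frac{\log|\cC_n|}{\log\log n}=\alpha .
\]
\end{theorem}

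Solving $g(\theta)=0$ in the examples gives the following values.

\begin{corollary}[Special cases]
\begin{enumerate}[(a)]
\item {\bf Uniform attachment:} $z_c=e$, and $\alpha\approx0.278$ solves $\alpha e^{1+\alpha}=1$. The largest distance from the root is asymptotic to $\frac12\log\log n$.
\item {\bf Affine preferential attachment:} $z_c$ is the root in $(1,\infty)$ of $\log z=1+1/((1+\beta)z)$. For $\beta=0$, $z_c\approx3.591$ and $\alpha\approx0.356$.
\item {\bf SI epidemic:} $z_c$ is the root in $(1,\infty)$ of $\log z=1-1/((\Delta-1)z)$. For $\Delta=3$, $z_c\approx2.156$ and $\alpha\approx0.211$.
\end{enumerate}
\end{corollary}

\subsection{Branching process limits}\label{sec:res-bp}
Theorem \ref{thm:phase} rests on the following description of the weighted population size.

\begin{theorem}\label{thm:limit}
As $t\to\infty$:
\begin{enumerate}[(a)]
\item for $1\le z<z_c$, $e^{-\lambda_zt}Z_z(t)$ converges almost surely to a limit $W(z)$;
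\item $\sqrt t\,e^{-\theta t}Z_{z_c}(t)$ converges in probability to a limit $W(z_c)$.
\end{enumerate}
In both cases $W(z)$ is almost surely positive and finite, and its law has no atoms. If $W_i(z)$ is the limit for the $i$-th child of the ancestor, then almost surely
\begin{equation}\label{eq:rde}
W(z)=\sum_i z\,e^{-\lambda_z\sigma_i}W_i(z).
\end{equation}
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Related work}
The closest work is \cite{PKS}. In the discrete time models treated there, some lines of descent gain one generation at every step, and these lines pin the center. For the continuous time SI model, \cite{PKS} bounds the distance from the root to the center by a constant times the logarithm of the height. The height is of order $\log n$. Thus Theorem \ref{thm:range} shows that this bound has the right order and supplies the constant, while Theorem \ref{thm:phase} answers the persistence question in the negative. A tightness result for a discrete time model is proved in \cite{ZY}.

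Jog and Loh \cite{JL2} proved persistence of the centroid for uniform attachment, preferential attachment and the SI model, and studied sublinear attachment in \cite{JL1}. Banerjee and Bhamidi \cite{BB} proved it for general attachment functions. From these papers we take the method of deciding between two vertices by comparing limits of normalized subtree sizes in the continuous time embedding. For persistence of the vertex of maximal degree see \cite{DM,Ga,BB21}. Five centrality measures for the uniform model are compared in \cite{CDL}.

\subsection{Connections with branching random walks}
The link between heights of random trees and extremes of branching random walks is classical; see \cite{Pi,AF}. For binary search trees, $z_c$ is the known upper endpoint of the range in which the profile martingale has a nonzero limit \cite{CKMR}. The case $z=1$ of Theorem \ref{thm:limit}(a) is Nerman's theorem \cite{Ne}. Theorem \ref{thm:limit}(b) transfers the Seneta--Heyde scaling of A\"id\'ekon and Shi \cite{AS} from generations to fixed times.

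The excursions of the center are caused by the almost sure fluctuations of the minimum discovered by Hu and Shi \cite{HS} and refined in \cite{AS,Hu}. We use these results as inputs. Theorem \ref{thm:phase}(b) is similar in spirit to the theorem of Lalley and Sellke \cite{LS} that every particle of a branching Brownian motion has a descendant that takes the lead.

\subsection{Proof outline}
The $z$-center lies on the side of an edge that has more weight, where a vertex at distance $r$ from the edge has weight $z^r$. For $z<z_c$ all branch weights grow at the same rate and their ratios converge, so these comparisons stabilize.

At $z=z_c$ the total weight at time $t$ is typically of order $t^{-1/2}e^{\theta t}$. But every subtree produces, infinitely often, a single vertex whose weight is an arbitrarily large multiple of this. At those times the rest of the tree is typical, by independence, so the center enters the subtree. Raising the weights to a power extends the conclusion to all $z\ge z_c$.

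For the Jordan center we assign to each individual the \emph{cost}
\begin{equation}\label{eq:cost}
\Gamma(u)=\theta B(u)+R|u| .
\end{equation}
Theorems \ref{thm:tight} and \ref{thm:range} follow from two estimates. The chance that $u$ is a center at a given time is at most about $e^{-\Gamma(u)}$. Conversely, in any generation with many individuals of cost below $(1-\eps)\log t$, a positive fraction of them have been centers by a time of order $t$.

\section{Proofs: Branching process asymptotics}\label{sec:bp}

\subsection{Branching random walk preliminaries}
Put
\[
V(u)=\theta B(u)-R|u|,\qquad M_k=\min_{|u|=k}V(u).
\]
Then $V$ is a branching random walk that survives surely. By \eqref{eq:g} and \eqref{eq:const},
\[
\E\sum_{|u|=1}e^{-V(u)}=1,\qquad \E\sum_{|u|=1}V(u)e^{-V(u)}=0,\qquad \E\sum_{|u|=1}V(u)^2e^{-V(u)}<\infty .
\]
The sum $\sum_{|u|=1}(1+|V(u)|)e^{-V(u)}$ is at most $CY$, so it lies in $L^{p_1}$. These properties imply the hypotheses of the results quoted below, which do not require the number of children to be finite.

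Let $(X_k)$ be a random walk with step law $z_ce^{-\theta s}\mu(ds)$. Its steps have mean $\gamma$ and some finite exponential moments, and $U_k=\theta X_k-Rk$ is centered. The many-to-one formula states that
\begin{equation}\label{eq:m21}
\E\sum_{|u|=k}e^{-V(u)}F(B(u_1),\dots,B(u_k))=\E F(X_1,\dots,X_k)
\end{equation}
for $F\ge0$, where $u_i$ is the ancestor of $u$ in generation $i$.

\begin{theorem}[Known results]\label{thm:known}
\begin{enumerate}[(a)]
\item {\rm(\cite{Ai}; \cite[Theorem 1.1 and Section 4]{Ma})} The sequence $M_k-\frac32\log k$ is tight, and $\pr(M_k\le\frac32\log k-x)\le C(1+x)e^{-x}$ for $0\le x\le\sqrt k$.
\item {\rm(\cite[Theorem 6.1]{AS})} Almost surely $\liminf_k(M_k-\frac12\log k)=-\infty$.
\item {\rm(\cite[Lemma 6.3]{AS}; \cite[Lemma 3.2]{Hu})} There are $K,\pi_0>0$ such that, for all $k\ge2$,
\[
\pr\Big(\min_{k<\ell\le2k}M_\ell\le\tfrac12\log k+K\Big)\ge\pi_0 .
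\]
\item {\rm(\cite{AS,BK})} $\sqrt k\sum_{|u|=k}e^{-V(u)}$ converges in probability to a constant multiple $D$ of the limit of the derivative martingale. Almost surely $0<D<\infty$ and $D=\sum_{|u|=1}e^{-V(u)}D_u$.
\item {\rm(\cite{AS,Hu})} For $A,x\ge0$ we have $\pr(\inf_uV(u)<-A)\le e^{-A}$ and
\[
\pr\Big(\min_{i\le k}U_i\ge-A,\ U_k\le x\Big)\le C_A(1+x)^2k^{-3/2}.
\]
\item {\rm(\cite{Bi})} Let $I(a)=\inf_{s>0}(sa+\psi(s))$. If $I(a)>0$, then almost surely
\[
j^{-1}\log\#\{u:|u|=j,\ B(u)\le aj\}\to I(a).
\]
\end{enumerate}
\end{theorem}

Since $\psi(s)\ge-\gamma s$ for all $s>0$, and $\psi(s)\ge\psi(s_0)>0$ for $s\le s_0$, we have $I(a)>0$ whenever $a>\gamma$.

\subsection{Proof of Theorem \ref{thm:limit}}
Fix $z\in[1,z_c]$ and write
\[
b=\lambda_z,\qquad \zeta(t)=e^{-bt}Z_z(t),\qquad m(t)=\E\zeta(t),\qquad L_u=z^{|u|}e^{-bB(u)} .
\]
For $t\ge0$ we have $m(t)=e^{-bt}+\int_0^tm(t-s)\,ze^{-bs}\mu(ds)$. The measure $ze^{-bs}\mu(ds)$ is an absolutely continuous probability measure with finite mean. By the key renewal theorem, $m$ is bounded and tends to a constant $m_\infty>0$.

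The martingale $N_k(t)=\E[\zeta(t)\mid\cF_k]$ converges to $\zeta(t)$ as $k\to\infty$, and
\[
N_k(t)=Q_k(t)+\sum_{|u|=k}L_u\,m(t-B(u)),\qquad Q_k(t)=e^{-bt}\sum_{|u|<k}z^{|u|}\ind\{B(u)\le t\}.
\]
Its increment is $N_{k+1}(t)-N_k(t)=\sum_{|u|=k}L_u\chi_u$. Here $\chi_u$ is the variable
\[
\sum_ize^{-b\sigma_{u,i}}m(t-B(u)-\sigma_{u,i})
\]
minus its conditional mean given $\cF_k$, and $\sigma_{u,i}$ are the ages at which $u$ has children. Given $\cF_k$, the $\chi_u$ are independent and centered. They vanish if $B(u)>t$, and $|\chi_u|\le C(Y_u+1)$. The von Bahr--Esseen inequality \cite{vBE} and Lemma \ref{lem:moment} give, uniformly in $t$, $k$ and $p\in(1,p_1]$,
\begin{equation}\label{eq:incr}
\E|N_{k+1}(t)-N_k(t)|^p\le C\,\E\sum_{|u|=k}L_u^p\ind\{B(u)\le t\}\le C\kappa(p)^k,\qquad \kappa(p)=z^p\rho(pb).
\end{equation}
The function $\log\kappa(p)$ vanishes at $p=1$ and has derivative $-g(b)$ there.

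\medskip\noindent{\bf Part (a).}
If $z<z_c$, then by \eqref{eq:g} we can fix $p\in(1,p_1]$ with $\kappa=\kappa(p)<1$. Summing \eqref{eq:incr} gives
\[
\|\zeta(t)-N_k(t)\|_p\le C\kappa^{k/p}.
\]
The same argument with $m$ replaced by $1$ shows that the martingale $G_k=\sum_{|u|=k}L_u$ converges almost surely and in $L^p$ to a limit $G$ with mean $1$.

Fix $\delta\in(0,b-s_0)$ and let $\Lambda=z\rho(b-\delta)>1$. By \eqref{eq:mean},
\[
\E Q_k(t)\le e^{-\delta t}\sum_{j<k}\Lambda^j,\qquad \E\sum_{|u|=k}L_u\ind\{B(u)>t/2\}\le e^{-\delta t/2}\Lambda^k .
\]
Take $k=\lceil\eps t\rceil$ with $\eps\log\Lambda<\delta/4$. The last three bounds then decay exponentially in $t$. Let $t\to\infty$ through the multiples of a fixed $\eta>0$. By the Borel--Cantelli lemma and the convergence of $m$, almost surely $\zeta(t)-m_\infty G_k\to0$. Since $Z_z$ is nondecreasing, letting $\eta\downarrow0$ shows that $\zeta(t)\to W(z):=m_\infty G$ along all real $t$.

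Fatou's lemma gives ``$\ge$'' in \eqref{eq:rde}. The two sides have the same finite mean, so they are equal. Every individual has at least two children, so $q=\pr(W(z)=0)$ satisfies $q\le q^2$. As $q<1$, we get $q=0$.

\medskip\noindent{\bf Part (b).}
Now $z=z_c$, $b=\theta$ and $L_u=e^{-V(u)}$. Let $\xi=t^{2/3}$ and $k=\lfloor(t-\xi)/\gamma\rfloor$, with $t$ large. We have
\begin{equation}\label{eq:split}
\zeta(t)=Q_k(t)+\sum_{|u|=k}e^{-V(u)}\zeta_u(t-B(u)).
\end{equation}
By \eqref{eq:m21} and Chernoff's bound,
\[
\E Q_k(t)\le k\big(e^{-\theta\xi/2}+\pr(X_k>t-\xi/2)\big)\le e^{-ct^{1/3}}.
\]

Call an individual $u$ of generation $k$ \emph{regular} if $t^{2/5}\le V(u)\le t^{3/5}$. By \eqref{eq:m21}, Theorem \ref{thm:known}(e) and Chernoff's bound, for every $A$,
\[
\E\sum_{u\text{ not regular}}e^{-V(u)}\ind\Big\{\min_{i\le k}V(u_i)\ge-A\Big\}\le C_At^{4/5-3/2}+e^{-ct^{1/5}}=o(t^{-1/2}).
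\]
Recall that $m$ is bounded and that $\inf_uV(u)>-\infty$ almost surely. It follows that the non-regular individuals contribute $o_P(t^{-1/2})$ both to \eqref{eq:split} and to $G_k=\sum_{|u|=k}e^{-V(u)}$.

A regular $u$ has $t-B(u)\in[\xi/2,2\xi]$. Take $p=1+t^{-1/3}$. As $g(\theta)=0$, we have $\log\kappa(p)=O((p-1)^2)=O(1/\xi)$. Moreover, for $s\le2\xi$,
\[
\E\sum_{|u|=j}L_u^p\ind\{B(u)\le s\}\le e^{\theta s}\big(z_c^p\rho((p+1)\theta)\big)^j\le e^{2\theta\xi-cj},
\]
because $z_c\rho(2\theta)<1$. Choose a large constant $C'$. In \eqref{eq:incr}, use the bound $\kappa(p)^j\le C$ for generations $j\le C'\xi$ and the last display for $j>C'\xi$. This yields $\|\zeta(s)\|_p\le C\xi$ for $s\le2\xi$. Applying the von Bahr--Esseen inequality given $\cF_k$,
\[
\E\Big|\sum_{u\text{ regular}}e^{-V(u)}\big[\zeta_u(t-B(u))-m(t-B(u))\big]\Big|^p\le C\xi^2\,\E\sum_{u\text{ regular}}e^{-pV(u)}\le C\xi^2e^{-t^{1/15}}.
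\]
Altogether $\zeta(t)=(m_\infty+o(1))G_k+o_P(t^{-1/2})$. Theorem \ref{thm:known}(d) now gives the convergence, positivity and \eqref{eq:rde}, with $W(z_c)=m_\infty\sqrt\gamma\,D$.

Finally, in both cases \eqref{eq:rde} expresses $W(z)$ as $e^{-b\sigma_1}$ times a positive variable independent of $\sigma_1$. Since $\sigma_1$ is exponential, $W(z)$ has no atoms.\qed

\subsection{The height}
Put $h(t)=(\theta t-\frac32\log t)/R$. For an integer $k\ge1$,
\begin{equation}\label{eq:HM}
H(t)\ge k\quad\Longleftrightarrow\quad M_k\le\theta t-Rk .
\end{equation}

\begin{lemma}\label{lem:height}
Let $\delta\in(0,1)$.
\begin{enumerate}[(a)]
\item For all large $t$, all $s\ge0$ and all $y\ge-h(t)/2$,
\[
\pr\big(H(t-s)\ge h(t)+y\big)\le C_\delta\,e^{-(1-\delta)(\theta s+Ry)} .
\]
\item The family $\{H(t)-h(t):t\ge1\}$ is tight.
\item Almost surely, $H(t)\ge h(t)-\delta\log t$ for all large $t$.
\end{enumerate}
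\end{lemma}
\begin{proof}
(a) For all real $x$ we have $\pr(M_k\le\frac32\log k-x)\le C_\delta e^{-(1-\delta)x}$. For $x\le\sqrt k$ this follows from Theorem \ref{thm:known}(a). For larger $x$ it follows from the first moment bound $\pr(M_k\le r)\le e^r$. Take $k=\lceil h(t)+y\rceil$, so that $k\ge ct$. By \eqref{eq:HM}, the event in (a) implies
\[
M_k\le\tfrac32\log t-\theta s-Ry\le\tfrac32\log k+C-\theta s-Ry .
\]

(b) The upper tail is covered by (a). For the lower tail take $k=\lfloor h(t)-y\rfloor$ with $y\ge0$. Then $\theta t-Rk\ge\frac32\log k+Ry-C$, and we use \eqref{eq:HM} and the tightness of $M_k-\frac32\log k$.

(c) Fix $a>\gamma$, and then $\eta>0$ with $\eta a/\gamma<\delta/2$. For integer $t$ let $j=\lceil\eta\log t\rceil$. By Theorem \ref{thm:known}(f), almost surely for large $t$ there are at least $t^c$ individuals of generation $j$ born by time $aj$. Given $\cF_j$, by (b), each of them independently has probability at least $1/2$ of satisfying
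\[
H_u(t-aj)\ge h(t-aj)-C\ge h(t)-aj/\gamma-C .
\]
If one of them does, then $H(t)$ is at least the right side. The Borel--Cantelli lemma and the monotonicity of $H$ finish the proof.
\end{proof}

\section{Proofs: The phase transition}\label{sec:phase}

\subsection{Deterministic properties of $z$-centers}
For adjacent vertices $x,y$ of a finite tree, the \emph{branch} $T(y|x)$ is the component of $y$ after the edge $xy$ is deleted. Its weight is
\[
S(y|x)=\sum_{w\in T(y|x)}z^{\dist(y,w)}\quad(z<\infty),\qquad S(y|x)=1+\max_{w\in T(y|x)}\dist(y,w)\quad(z=\infty).
\]

\begin{lemma}\label{lem:det}
Let $1<z\le\infty$.
\begin{enumerate}[(a)]
\item $T(y|x)$ contains a $z$-center if and only if $S(y|x)\ge S(x|y)$.
\item Let a tree grow by adding one leaf at a time. If one branch at a vertex $v$ contains a $z$-center at some time, and a different branch at $v$ contains one at a later time, then $v$ is the unique $z$-center at some time in between.
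\end{enumerate}
\end{lemma}
\begin{proof}
Put $\hat z=z$ for $z<\infty$ and $\hat z=1$ for $z=\infty$. If $x$ and $y'$ are distinct neighbors of $y$, then
\begin{equation}\label{eq:nest}
S(y|x)\ge1+\hat z\,S(y'|y)>S(y'|y).
\end{equation}

(a) For finite $z$ we have $\Phi_z(y)=S(y|x)+zS(x|y)$, while $\Phi_\infty(y)=\max\{S(y|x)-1,S(x|y)\}$. In both cases $\Phi_z(y)-\Phi_z(x)$ has the sign of $S(x|y)-S(y|x)$. If $S(x|y)\ge S(y|x)$, then \eqref{eq:nest} gives
\[
S(y|y')>S(x|y)\ge S(y|x)>S(y'|y).
\]
So if $\Phi_z$ does not decrease along one edge of a simple path, it increases strictly along all later edges. Consequently, if $S(y|x)<S(x|y)$, then $\Phi_z>\Phi_z(x)$ on $T(y|x)$. If $S(y|x)\ge S(x|y)$, then $\Phi_z\ge\Phi_z(y)$ on $T(x|y)$. This proves (a).

(b) Adding a leaf raises a branch weight $S$ to at most $1+\hat zS$, where an absent branch has weight $0$. This is clear for $z=\infty$. For finite $z$, a leaf attached at distance $r$ from the first vertex of the branch adds
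\[
z^{r+1}=1+(z-1)(1+z+\dots+z^r)\le1+(z-1)S .
\]
If $v$ is never the unique center in between, then at some step a center lies in one branch at $v$ just before the step and in another just after it. Let $a,b$ be the weights of these two branches before the step, and $a',b'$ their weights after it. By (a) and \eqref{eq:nest}, $a\ge1+\hat zb$ and $b'\ge1+\hat za'$. Hence
\[
b'\ge1+\hat za>1+\hat zb,
\]
which contradicts the bound on the growth of a weight.
\end{proof}

In the process with two ancestors, for $u$ with parent $\bar u$, let $S_u(t)=S(u|\bar u)$ and $O_u(t)=S(\bar u|u)$, computed in the tree at time $t$. We set $S_u(t)=0$ before $u$ is born. By Lemma \ref{lem:det}(a), $\bT_u$ contains a center exactly when $S_u\ge O_u$. Every $w\notin\bT_u$ satisfies
\begin{equation}\label{eq:dist}
\dist(\bar u,w)\le|u|+|w|,
\end{equation}
with equality if $w$ descends from the other ancestor.

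\subsection{Proof of Theorem \ref{thm:phase}(a) and (c)}
Let $1<z\le z_c$ and put $s_u=e^{-\lambda_zB(u)}W_u(z)$. By \eqref{eq:rde}, $s_u=z\sum_ws_w$, where the sum is over the children of $u$. Define
\[
o_{v_1}=s_{v_2},\qquad o_{v_2}=s_{v_1},\qquad o_w=s_u-zs_w+zo_u\quad\text{for a child $w$ of $u$}.
\]
Since $s_u-zs_w$ is $z$ times a sum over the siblings of $w$, induction shows that $(o_u,B(u))$ is independent of the $u$-process. As $W_u(z)$ has no atoms, almost surely $s_u\ne o_u$ for all $u$.

Start at the ancestor with $s>o$, and move to the first child with $s>o$ for as long as there is one. At each move $s$ is divided by at least $z$ and $o$ is multiplied by at least $z$. So the procedure stops, at a vertex $v^*$ that satisfies
\begin{equation}\label{eq:vstar}
s_{v^*}>o_{v^*},\qquad s_w<o_w\ \text{ for every child $w$ of }v^* .
\end{equation}

\begin{lemma}\label{lem:limit-center}
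Fix an outcome as above. If $t_n\to\infty$ and $a_n>0$ satisfy $a_nS_u(t_n)\to s_u$ for every $u$, then $v^*$ is the unique $z$-center at time $t_n$ for all large $n$.
\end{lemma}
\begin{proof}
The weights $O_u$ obey the recursion that defines $o_u$, so $a_nO_u(t_n)\to o_u$. Also $a_n\to0$, since $S_u(t_n)\to\infty$. Let $w_1,w_2,\dots$ be the children of $v^*$, and choose $J$ with $\sum_{i>J}s_{w_i}<o_{v^*}$. By \eqref{eq:vstar}, for large $n$ there is no center in the branch of the parent of $v^*$, nor in those of $w_1,\dots,w_J$. Moreover,
\[
a_n\sum_{i>J}S_{w_i}(t_n)=a_n\frac{S_{v^*}(t_n)-1}{z}-a_n\sum_{i\le J}S_{w_i}(t_n)\longrightarrow\sum_{i>J}s_{w_i}<o_{v^*}.
\]
So for large $n$, every $w_i$ with $i>J$ born by time $t_n$ has $S_{w_i}<O_{v^*}\le O_{w_i}$. Thus no branch at $v^*$ contains a center.
\end{proof}

For $z<z_c$, Theorem \ref{thm:limit}(a) shows that the lemma applies almost surely with $t_n=\tau_n$ and $a_n=e^{-\lambda_z\tau_n}$. This proves part (a).

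Theorem \ref{thm:limit}(a) with $z=1$ shows that
\begin{equation}\label{eq:tau}
\tau_n-\lambda^{-1}\log n\ \text{ converges almost surely to a finite limit.}
\end{equation}
Now let $z=z_c$. Since $Z_z$ is monotone, the convergence in Theorem \ref{thm:limit}(b) at the times $t+x$ is uniform over $x$ in compact sets, in probability. Together with \eqref{eq:tau}, this gives $\sqrt{\tau_n}\,e^{-\theta\tau_n}S_u(\tau_n)\to s_u$ in probability for each $u$. Every subsequence has a further subsequence along which this holds almost surely for all $u$ at once, and Lemma \ref{lem:limit-center} applies along it. This proves part (c).\qed

\subsection{Proof of Theorem \ref{thm:phase}(b)}
Fix an individual $u$. By Theorem \ref{thm:known}(b), for each $i\ge1$ there is a first $k_i\ge i^2$ for which the $u$-process has $M_{k_i}\le\frac12\log k_i-i$. Put
\[
t_i=\big(Rk_i+\tfrac12\log k_i-i\big)/\theta .
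\]
Then $t_i/k_i\to\gamma$, and $H_u(t_i)\ge k_i$ by \eqref{eq:HM}. Also, for large $i$,
\begin{equation}\label{eq:big}
z_c^{k_i}=k_i^{-1/2}e^{\theta t_i+i}\ge c\,e^{i}\,t_i^{-1/2}e^{\theta t_i}.
\end{equation}

Replace the $u$-process by an independent copy, and let $\tilde Z(t)$ be the sum of $z_c^{|w|}$ over all individuals of the modified population born by time $t$. Then $\tilde Z$ is independent of $(k_i)$ and is distributed as the sum of two independent copies of $Z_{z_c}$. By Theorem \ref{thm:limit}(b) and \eqref{eq:big}, $\tilde Z(t_i+x)/z_c^{k_i}\to0$ in probability for each integer $x$. Hence almost surely the lower limit of this ratio is $0$ for all integers $x$. Taking $x\ge B(u)$, we find that almost surely
\begin{equation}\label{eq:dominate}
z_c^{|u|}\tilde Z(B(u)+t_i)<z_c^{k_i}\quad\text{for infinitely many }i .
\end{equation}

Consider the tree at such a time $B(u)+t_i$. The individuals outside $\bT_u$ are counted in $\tilde Z$. If $z_c\le z<\infty$, write $z=z_c^r$ with $r\ge1$. By \eqref{eq:dist} and \eqref{eq:dominate},
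\[
O_u\le\sum_{w\notin\bT_u}z_c^{r(|u|+|w|)}\le\big(z_c^{|u|}\tilde Z\big)^r<z^{k_i}\le S_u ,
\]
where the sum is over individuals already born. If $z=\infty$, then similarly
\[
z_c^{O_u-1}\le z_c^{|u|}\tilde Z<z_c^{k_i}\le z_c^{S_u-1}.
\]
In both cases $\bT_u$ contains a $z$-center.

Thus, almost surely, every $\bT_u$ contains a $z$-center at arbitrarily large times. Given a vertex $v$, apply this to its first two children and use Lemma \ref{lem:det}(b).\qed

\section{Proofs: The Jordan center}\label{sec:jordan}
In this section $z=\infty$, so that $S_u(t)=1+H_u(t-B(u))$ for $t\ge B(u)$. Let $\cC[t]$ be the set of individuals that have been a center by time $t$. By \eqref{eq:tau}, $\log\tau_n=\log\log n+O(1)$. Also $\dist(v_1,u)$ differs from $|u|$ by at most one. So Theorem \ref{thm:range} will follow if we show that almost surely
\begin{equation}\label{eq:goal}
\frac{\max_{u\in\cC[t]}|u|}{\log t}\to\frac1{2R},\qquad\frac{\log|\cC[t]|}{\log t}\to\alpha .
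\end{equation}
Both numerators are nondecreasing. It therefore suffices to prove the corresponding bounds along geometric sequences of times.

\subsection{A first moment estimate and the proof of Theorem \ref{thm:tight}}
Let $H_*(t)=\min\{H_{v_1}(t),H_{v_2}(t)\}$. By Lemma \ref{lem:det}(a) and the equality case of \eqref{eq:dist},
\begin{equation}\label{eq:nec}
u\text{ is a center at time }t\quad\Longrightarrow\quad H_u(t-B(u))\ge|u|+H_*(t).
\end{equation}
Define the event
\[
A_u(t,y)=\{H_u(t-B(u))\ge|u|+h(t)-y\}
\]
and recall the cost $\Gamma$ from \eqref{eq:cost}. For $\delta\in(0,1)$, large $t$ and $0\le y\le h(t)/2$, Lemma \ref{lem:height}(a) gives
\begin{equation}\label{eq:first}
\pr\big(A_u(t,y)\mid\cF_{|u|}\big)\le C_\delta\,e^{Ry}e^{-(1-\delta)\Gamma(u)} .
\end{equation}
By \eqref{eq:mean},
\begin{equation}\label{eq:phi}
\E\sum_{|u|=j}e^{-a\Gamma(u)}=2\varphi(a)^j,\qquad\varphi(a)=z_c^{-a}\rho(a\theta).
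\end{equation}
The function $\varphi$ is continuous at $1$, with $\varphi(1)=e^{-2R}$, and $\varphi(a)<1$ for $a>\alpha$.

\medskip\noindent{\bf Proof of Theorem \ref{thm:tight}.}
By \eqref{eq:tau} and Lemma \ref{lem:height}(b), there are constants $x,y\ge0$ with the following property. For large $n$ and $t=\lambda^{-1}\log n+x$, with probability at least $1-\eps/3$ we have $\tau_n\le t$ and $H_*(\tau_n)\ge h(t)-y$. On this event, by \eqref{eq:nec}, every center $u$ of $\cT(n)$ satisfies $A_u(t,y)$.

Take $\delta<1-\alpha$. By \eqref{eq:phi}, $\sum_u\E e^{-(1-\delta)\Gamma(u)}<\infty$. So by \eqref{eq:first} there is a finite set $F$ of words, not depending on $n$, with $\sum_{u\notin F}\pr(A_u(t,y))\le\eps/3$. For $N$ large enough, $F\subseteq\{v_1,\dots,v_N\}$ with probability at least $1-\eps/3$. Increasing $N$ covers the finitely many remaining values of $n$.\qed

\subsection{Proof of Theorem \ref{thm:range}: upper bounds}
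Fix a small $\delta>0$ and an integer $\ell_0$ large enough for \eqref{eq:first} to apply below. Let $\cC'_k$ be the set of $u$ such that $A_u(\ell,2\delta\log\ell)$ holds for some integer $\ell\in[\ell_0,k]$. By Lemma \ref{lem:height}(c), almost surely $H_*(\ell-1)\ge h(\ell)-2\delta\log\ell$ for all large $\ell$. By \eqref{eq:nec}, a center at any time in $[\ell-1,\ell]$ then satisfies $A_u(\ell,2\delta\log\ell)$. Hence $\cC[k]\setminus\cC'_k$ is contained in a finite random set that does not depend on $k$. Summing \eqref{eq:first} over $\ell$ gives
\begin{equation}\label{eq:visit}
\pr\big(u\in\cC'_k\mid\cF_{|u|}\big)\le\min\big\{1,\ Ck^{1+2\delta R}e^{-(1-\delta)\Gamma(u)}\big\}.
\end{equation}

Let $\eps>0$ and $J=(1+\eps)\log k/(2R)$. If $\delta$ is small enough, then \eqref{eq:phi} and \eqref{eq:visit} give
\[
\pr\big(\cC'_k\text{ contains some $u$ with }|u|\ge J\big)\le Ck^{1+2\delta R}\varphi(1-\delta)^J\le Ck^{-\eps/2}.
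\]
This is summable over $k=2^i$, which proves the upper bound in the first limit in \eqref{eq:goal}.

Next let $a\in(\alpha,1)$, and take $\delta$ so small that $(1-\delta)a>\alpha$. Using $\min\{1,x\}\le x^a$ in \eqref{eq:visit}, and then \eqref{eq:phi}, we get
\[
\E|\cC'_k|\le Ck^{a(1+2\delta R)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $|\cC'_k|\le k^{a(1+2\delta R)+\delta}$ for all large $k=2^i$. Letting $\delta\downarrow0$ and $a\downarrow\alpha$ proves the upper bound in the second limit.\qed

\subsection{Proof of Theorem \ref{thm:range}: lower bounds}
Fix $\eps\in(0,1)$. For integers $j,k\ge1$ let
\[
\cU(j,k)=\{u:\ |u|=j,\ \Gamma(u)\le(1-\eps)\log k\}.
\]
This set is finite and $\cF_j$-measurable, and it is empty if $j>\log k/R$. Let $K$ and $\pi_0$ be as in Theorem \ref{thm:known}(c).

\begin{prop}\label{prop:lower}
Let $\delta>0$. Almost surely, for all large $k=2^i$ and every $j\ge1$ with $|\cU(j,k)|\ge k^\delta$,
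\[
|\cU(j,k)\cap\cC[3\gamma k]|\ge\frac{\pi_0}4|\cU(j,k)| .
\]
\end{prop}
\begin{proof}
Fix a large $k$ and $j\le\log k/R$, and write $\cU=\cU(j,k)$.

\emph{Step 1: subtrees that get ahead.}
Call $u\in\cU$ \emph{fast} if the $u$-process has $M_\ell\le\frac12\log k+K$ for some $\ell\in(k,2k]$. Given $\cF_j$, these events are independent and have probability at least $\pi_0$. By Hoeffding's inequality,
\begin{equation}\label{eq:fast}
\pr\big(|\cU|\ge k^\delta,\ \text{fewer than }\tfrac{\pi_0}2|\cU|\text{ members of $\cU$ are fast}\big)\le e^{-\pi_0^2k^\delta/2}.
\end{equation}
For a fast $u$, let $\ell_u$ be the first such $\ell$, and set
\[
t_u=B(u)+\big(R\ell_u+\tfrac12\log k+K\big)/\theta\in[\gamma k,3\gamma k].
\]
By \eqref{eq:HM}, $H_u(t_u-B(u))\ge\ell_u$. From the definition of $h$,
\[
Rh(t_u)\le R\ell_u+\theta B(u)-\log k+C,
\]
so that
\[
R\big(\ell_u-j-h(t_u)\big)\ge\log k-\Gamma(u)-C\ge\eps\log k-C .
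\]
With $y=\eps\log k/(2R)$ and $k$ large, it follows that
\begin{equation}\label{eq:ahead}
H_u(t_u-B(u))\ge j+h(t_u)+y .
\end{equation}

\emph{Step 2: few of them have a competitor.}
Call a fast $u$ \emph{blocked} if some individual outside $\bT_u$, of generation at least $h(t_u)+y$, is born by time $t_u$. Since $h(t_u)>j$, such an individual descends from some $w\ne u$ of generation $j$. Condition on $\cF_j$ and on the $u$-process. This fixes $t_u$ and leaves the other $w$-processes with their original law. For $\eta\in(0,1/4]$, Lemma \ref{lem:height}(a) bounds the conditional probability that $u$ is blocked by
\[
C_\eta\sum_{|w|=j}e^{-(1-\eta)(\theta B(w)+R(y-j))}\le C_\eta\,k^{-3\eps/8}\,\Sigma_j,\qquad\Sigma_j=\sum_{|w|=j}e^{-(1-\eta)V(w)} .
\]
By \eqref{eq:mean}, $\E\Sigma_j=2\big(z_c^{1-\eta}\rho((1-\eta)\theta)\big)^j$. The base of this power tends to $1$ as $\eta\downarrow0$, and $j\le\log k/R$. So we can fix $\eta$, depending only on $\eps$ and $f$, such that $\E\Sigma_j\le2k^{\eps/8}$. Apply Markov's inequality given $\cF_j$ and then take expectations. This gives
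\begin{equation}\label{eq:blocked}
\pr\big(\text{more than }\tfrac{\pi_0}4|\cU|\text{ members of $\cU$ are blocked}\big)\le Ck^{-\eps/4}.
\end{equation}

\emph{Step 3: the others become centers.}
Let $u$ be fast and not blocked. By \eqref{eq:dist} and \eqref{eq:ahead},
\[
O_u(t_u)-1<j+h(t_u)+y\le S_u(t_u)-1,
\]
so $\bT_u$ contains a center at time $t_u$. At its birth, $u$ was a leaf of a tree with at least three vertices, so the centers then lay in the branch of its parent. At time $t_u$, either $u$ is a center or the branch of one of its children contains one. In the second case Lemma \ref{lem:det}(b) applies. In both cases $u\in\cC[t_u]\subseteq\cC[3\gamma k]$.

The bounds \eqref{eq:fast} and \eqref{eq:blocked} are summable over $j\le\log k/R$ and $k=2^i$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{thm:range}.}
Let $a>\gamma$ and
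\[
j=\Big\lfloor\frac{(1-\eps)\log k}{\theta a+R}\Big\rfloor .
\]
Every $u$ with $|u|=j$ and $B(u)\le aj$ lies in $\cU(j,k)$. By Theorem \ref{thm:known}(f), almost surely
\[
|\cU(j,k)|\ge k^{(1-\eps)I(a)/(\theta a+R)-o(1)},
\]
and the exponent has a positive limit. Apply Proposition \ref{prop:lower} with $\delta$ below this limit, and let $\eps\downarrow0$. We obtain, almost surely,
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac{\max_{u\in\cC[t]}|u|}{\log t}\ge\frac1{\theta a+R},\qquad
\liminf_{t\to\infty}\frac{\log|\cC[t]|}{\log t}\ge\frac{I(a)}{\theta a+R}.
\end{equation}
Since $\theta\gamma=R$, letting $a\downarrow\gamma$ gives the lower bound in the first limit in \eqref{eq:goal}.

For the second limit let $x\in(0,\alpha)$. By \eqref{eq:const}, $\psi(x\theta)>xR$, where the left side may be infinite. As the logarithm of the Laplace transform of $\mu$, the function $\psi$ is convex and lower semicontinuous on the real line. Fenchel duality therefore gives
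\[
\psi(x\theta)\le\sup_{a\in\mathbb R}\big(I(a)-x\theta a\big).
\]
So some $a$ satisfies $I(a)>x(\theta a+R)$. On the other hand, $I(a)\le\theta a+\psi(\theta)=\theta a-R$. Since $x<1$, these two inequalities force $a>\gamma$. For this $a$, the second bound in \eqref{eq:lower} exceeds $x$. Letting $x\uparrow\alpha$ proves \eqref{eq:goal}, and with it the theorem.\qed

\end{document}
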